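\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumerate}
\usepackage{tikz,tikz-cd}
\usepackage{titlesec}
\usepackage{hyperref}
\titleformat{\section}[block]{\scshape\filcenter\Large}{\thesection.}{0.5em}{}
\renewcommand{\thesubsection}{(\thesection\alph{subsection})}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\indent\thesubsection\ }{0pt}{}
\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{ques}[thm]{Question}
\newtheorem{rmk}[thm]{Remark}
\DeclareMathOperator{\Coh}{\mathsf{Coh}}
\DeclareMathOperator{\Perf}{\mathsf{Perf}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
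\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}

\title{A Short Proof of Local Homological Mirror Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liu and Rho showed that the projective completion of a line bundle is mirror to the mapping cylinder of a symplectomorphism, provided the base and the line bundle have mirrors. We give a short proof. Cutting the cylinder into two halves identifies its wrapped Fukaya category with a twisted Kronecker category, and the same category describes the sheaves on the projective bundle. The base need not be smooth.
\end{abstract}

\tableofcontents

\section{Introduction}

Kontsevich's Homological Mirror Symmetry proposal \cite{Kon95} asks for equivalences between categories of coherent sheaves and Fukaya categories. The picture of Strominger--Yau--Zaslow \cite{SYZ96} says where to look for them: mirror spaces should carry dual torus fibrations. Duality exchanges subtori with quotient tori, so the mirror of a fibre bundle ought to be a fibre bundle in which base and fibre have traded places. Total spaces of line bundles, the subject of local mirror symmetry \cite{CKYZ99}, are a first case to test. Completing their fibres leads to the following question.

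\begin{ques}
How can a mirror of $\mathbb{P}(\cO_Y\oplus L)$ be built from a mirror $X$ of $Y$?
\end{ques}

Liu and Rho \cite{LR26} gave the answer: take the bundle over the mirror $(\mathbb{C}^*,z+1/z)$ of $\mathbb{P}^1$ with fibre $X$ and with monodromy mirror to tensoring by $L^{-1}$. Their proof passes to the infinite cyclic cover. For this they develop Fukaya categories of sectors of infinite type, compare those of quotients with orbit categories, and prove an equivariant K\"unneth formula for \v{C}ech dg categories.

When $Y$ is a point there is a more elementary explanation, going back to Kontsevich \cite{Kon09}. The real axis cuts $\mathbb{C}^*$ into two discs. Each disc contributes one arrow between the same two objects, and the two arrows form the Kronecker quiver, which describes sheaves on $\mathbb{P}^1$. We show that this argument works for every $Y$. Each arrow becomes a bimodule, and gluing the two halves adds the bimodules.

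\subsection{Statement of the result.}
Categories are $\mathbb{Z}$-graded and $\mathbb{C}$-linear. Weinstein sectors are graded and of finite type, as the fibre is in the construction \cite[(4d)]{LR26}. We write
\[
\cF(X)\coloneqq\Perf\cW(X)^{op}
\]
for the split-closed pretriangulated envelope of $\cW(X)^{op}$, and $\Coh(Y)_{dg}$ for the dg bounded derived category of coherent sheaves.

Let $L=L(Y,\xi)$ be a line bundle on $Y$ and put $P(Y,\xi)=\mathbb{P}(\cO_Y\oplus L)$. Let $\phi$ be a graded exact symplectomorphism of $X$ that is cylindrical at infinity. Its mapping cylinder $M(X,\phi)\to\mathbb{C}^*$ and the induced autoequivalence $\phi_*$ of $\cF(X)$ are recalled in \ref{ss:cylinder} and \ref{ss:action}.

\begin{thm}\label{thm:main}
Let $X$ be a Weinstein sector and $Y$ a quasi-projective variety. Suppose we are given a quasi-equivalence $\Theta\colon\Coh(Y)_{dg}\to\cF(X)$ and an isomorphism of $A_\infty$-functors $\Theta\circ(-\otimes L^{-1})\simeq\phi_*\circ\Theta$. These data determine, up to homotopy, an $A_\infty$-functor
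\[
\Coh\big(P(Y,\xi)\big)_{dg}\longrightarrow\Perf\cW\Big(M(X,\phi),z+\frac1z\Big)^{op},
\]
and this functor is a quasi-equivalence.
\end{thm}

For smooth $Y$ this is \cite[Theorem 1.4]{LR26}. Our Floer-theoretic inputs are the deformation invariance, K\"unneth and descent theorems of Ganatra--Pardon--Shende \cite{GPS20,GPS24}. Liu and Rho use the first two for their theorem and the third for its corollaries.

Several parts of the argument have appeared before. The description of sheaves on a projective bundle is due to Orlov \cite{Orl92}, after Beilinson \cite{Bei78}. Harder--Katzarkov \cite[Theorem 4.9]{HK19} recast it in terms of a sheaf of categories on the annulus, and Hu--Suh \cite{HS23} extended this to toric fibrations. Mamaev \cite[Theorem 2(1)]{Mam26} realised it as a Fukaya category of the annulus with dg coefficients. In these results the fibre is a category rather than a symplectic manifold.

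The idea of reaching the wrapped Fukaya category by sectorial descent is also not ours. Hu and Suh suggest it, as a speculation, in \cite[\S1.4]{HS23}; see also \cite[Remark 4.8]{HK19}. Kartal sketches a descent argument for mapping tori over the punctured torus in the appendix of \cite{Kar21}. What we add is a short execution of this idea for Theorem \ref{thm:main}. Because of Lemma \ref{lmm:add}, no sheaf of categories or coefficient system has to be constructed, and only one bimodule has to be compared.

\subsection{Structure of the paper.}
Section \ref{sec:proof} deduces the theorem from two propositions, one for each side of the mirror. Section \ref{sec:algebra} proves the algebraic lemma, and Sections \ref{sec:A} and \ref{sec:B} prove the two propositions.

\section{Proof of the Theorem}\label{sec:proof}

\subsection{The blueprint.}
Let $\cC$ be a dg category and $N$ a $\cC$-bimodule, with $N(x,y)$ contravariant in $x$ and covariant in $y$. Let $T(N)$ be the usual upper triangular gluing of two copies of $\cC$ along $N$ (compare \cite{KL15}). It has two objects $x_a,x_b$ for each $x\in\cC$, and
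\begin{gather*}
\hom(x_a,y_a)=\hom(x_b,y_b)=\hom_{\cC}(x,y),\\
\hom(x_a,y_b)=N(x,y),\qquad \hom(x_b,y_a)=0.
\end{gather*}
For an autoequivalence $\Phi$ of $\cC$, put $\Delta(x,y)=\hom_\cC(x,y)$ and $\Delta_\Phi(x,y)=\hom_\cC(\Phi x,y)$. The \emph{twisted Kronecker category} is
\[
\cK(\cC,\Phi)\coloneqq T(\Delta\oplus\Delta_\Phi).
\]
Recall that a functor is a \emph{Morita equivalence} if it is cohomologically fully faithful and its image split-generates the target.

\begin{prp}\label{prp:A}
There is a canonical Morita equivalence
\[
\cK(\cF(X),\phi_*)\longrightarrow\cF\big(M(X,\phi),z+1/z\big).
\]
\end{prp}

\begin{prp}\label{prp:B}
There is a canonical Morita equivalence
\[
\cK\big(\Coh(Y)_{dg},-\otimes L^{-1}\big)\longrightarrow\Coh\big(P(Y,\xi)\big)_{dg}.
\]
\end{prp}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The given data provide quasi-isomorphisms of bimodules
\[
\hom(F,G)\simeq\hom(\Theta F,\Theta G),\qquad
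\hom(F\otimes L^{-1},G)\simeq\hom(\phi_*\Theta F,\Theta G).
\]
They therefore identify the two twisted Kronecker categories above. The targets in Propositions \ref{prp:A} and \ref{prp:B} are pretriangulated and split-closed, so each is the split-closed pretriangulated envelope of this common category. By the universal property of the envelope, there is a functor between them, unique up to homotopy, that is compatible with the two Morita equivalences. It is a quasi-equivalence.
\end{proof}

\section{Algebraic Preparations}\label{sec:algebra}

We replace $A_\infty$-categories and functors by dg ones, which does not change the homotopy theory \cite{Pas24}. Sources of functors and of bimodule maps are replaced by cofibrant resolutions when necessary. Homotopy pushouts are taken in Tabuada's Morita model structure \cite{Tab05}. Its trivial fibrations induce surjective quasi-isomorphisms on morphism complexes.

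The definition of $T(N)$ gives its universal property. A dg functor $T(N)\to\cD$ is the same as a triple
\begin{equation}\label{eq:univ}
a,b\colon\cC\to\cD,\qquad \eta\colon N\to\hom_\cD(a-,b-),
\end{equation}
where $a,b$ are dg functors and $\eta$ is a map of bimodules. In particular $T(0)=\cC\sqcup\cC$.

\begin{lmm}\label{lmm:add}
For any bimodules $N_0$ and $N_1$, the following square is a homotopy pushout:
\[
\begin{tikzcd}
\cC\sqcup\cC\arrow[r]\arrow[d]&T(N_1)\arrow[d]\\
T(N_0)\arrow[r]&T(N_0\oplus N_1).
\end{tikzcd}
\]
\end{lmm}

\begin{proof}
Replacing $\cC$ and the $N_i$ by cofibrant resolutions changes each corner by a quasi-equivalence, so we may assume that they are cofibrant. The square is a strict pushout by \eqref{eq:univ}. Since $\cC\sqcup\cC$ is cofibrant, it suffices to show that each $\cC\sqcup\cC\to T(N_i)$ is a cofibration.

Consider a lifting problem for this functor against a trivial fibration $\cD\to\cD'$. By \eqref{eq:univ}, it asks us to lift a map out of $N_i$ along
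\[
\hom_\cD(a-,b-)\longrightarrow\hom_{\cD'}(a-,b-).
\]
This is a surjective quasi-isomorphism of bimodules and $N_i$ is cofibrant, so the lift exists.
\end{proof}

\section{Fukaya Categories of Mapping Cylinders}\label{sec:A}

\subsection{Input from Floer theory.}
An inclusion of Liouville sectors induces a functor on $\cF$. It is called \emph{strict} if it preserves the Liouville form. As usual when sectors are multiplied, forms are normalised so that the Liouville field is tangent to the boundary and the defining function is linear along the whole boundary, and corners are smoothed. We use the following general results.

\begin{thm}[Ganatra--Pardon--Shende]\label{thm:GPS}\leavevmode
\begin{enumerate}[(i)]
\item \emph{Invariance} (\cite[Lemma 3.33]{GPS20}, \cite[\S1.1]{GPS24}). The category $\cF$ is invariant under deformations of Liouville sectors. An inclusion that can be deformed to an isomorphism induces an equivalence.
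\item \emph{K\"unneth} (\cite[Theorem 1.5 and Corollary 1.18]{GPS24}). For Weinstein sectors $X$ and $S$ there is a Morita equivalence $\boxtimes\colon\cF(X)\otimes\cF(S)\to\cF(X\times S)$, natural with respect to strict inclusions.
\item \emph{Descent} (\cite[Theorem 1.35]{GPS24}). Let a Liouville sector $M$ be covered by two subsectors $M^0,M^1$ with disjoint frontiers. Suppose that near each component of a frontier $M$ is a product $F\times T^*I$, with $I$ an interval and the frontier equal to $F\times T^*_qI$. Suppose also that these $F$, and the pieces into which the frontiers cut $M$, are Weinstein sectors up to deformation. Then $\cF(M)$ is the homotopy pushout of
\[
\cF(M^0)\longleftarrow\cF(M^0\cap M^1)\longrightarrow\cF(M^1).
\]
\end{enumerate}
\end{thm}

Part (iii) is the special case of descent that we need. Such a covering is sectorial because the momentum coordinate on $T^*I$ and the defining function of $\partial F$ live on different factors.

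\subsection{The mapping cylinder.}\label{ss:cylinder}
Identify $\mathbb{C}^*$ with $T^*(\mathbb{R}/\mathbb{Z})$ by $z=e^{2\pi(p+iq)}$, with Liouville form $p\,dq$ and its standard grading. We place the stop over $z+1/z=i\infty$; any other direction gives a deformation equivalent sector.\footnote{Under the opposite convention for $\Perf$, use $-i\infty$. This reverses both chords in Figure \ref{fig:base}, and the proof is unchanged.} The stop consists of the two points
\[
(q,p)=(\tfrac14,+\infty),\qquad (q,p)=(\tfrac34,-\infty).
\]
Put $\eps=1/100$ and $c=7/8$. Let $(B,\lambda_B)$ be the corresponding sector, chosen to agree with the cotangent bundle unless $q$ is within $\eps$ of $\frac14$ or $\frac34$. For an interval $J$ of length less than one, let $B_J$ be the part of $B$ over $q\in J$.

Let $\lambda$ be the Liouville form of $X$. Choose a path $(\lambda_s)_{s\in[0,1]}$ of normalised Liouville forms with $\lambda_0=\lambda$ and $\phi^*\lambda_1=\lambda$, such that each $\lambda_s-\lambda$ is exact and supported in a fixed compact set. Choose a smooth $\rho\colon\mathbb{R}\to[0,1]$ that equals $0$ for $q\le c+2\eps$ and $1$ for $q\ge1-2\eps$. For $J\subset[-\eps,1+\eps]$ put
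\[
M_J\coloneqq\big(X\times B_J,\ \lambda_{\rho(q)}+\lambda_B\big).
\]
The sector $M=(M(X,\phi),z+1/z)$ is the union of
\[
M^0\coloneqq M_{[-\eps,\frac12+\eps]}\qquad\text{and}\qquad M^1\coloneqq M_{[\frac12-\eps,1+\eps]},
\]
glued by the identity near $q=\frac12$ and by $(x,q,p)\mapsto(\phi(x),q+1,p)$ near $q=0$. This is the construction of \cite[\S2]{Kar21} and \cite[(4d)]{LR26}, up to a deformation that rescales the fibre form.

Where $\rho$ varies, the Liouville field is $Z_{\rho(q)}+(p+h)\partial_p$. Here $Z_s$ is the Liouville field of $\lambda_s$, and $h=\rho'(q)\,\dot\lambda_{\rho(q)}(Z_{\rho(q)})$ is bounded. This field points outward at infinity, preserves $q$, and keeps the defining functions of $\partial X$ linear. The same holds with $t\rho$ in place of $\rho$, for $0\le t\le1$. So if $\rho$ is constant near the ends of $J$, then $M_J$ is a Liouville sector which deforms to the product $X\times B_J$.

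\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth,scale=1.15]
\draw (0,-1) rectangle (8,1);
\foreach \x in {0,4,8} {\draw[very thick,blue!50!black] (\x,-1)--(\x,1);}
\draw[dashed,blue!50!black] (7,-1)--(7,1);
\fill[red!60!black] (2,1) circle (2.5pt);
\fill[red!60!black] (6,-1) circle (2.5pt);
\draw[->,thick] (3.9,-0.85)--(0.1,-0.85);
\draw[->,thick] (4.1,0.85)--(7.9,0.85);
\node at (2,0) {$M^0$};
\node at (5.6,0) {$M^1$};
\node[below] at (0,-1) {$q=0$};
\node[below] at (4,-1) {$\frac12$};
\node[below] at (7,-1) {$c$};
\node[below] at (8,-1) {$1$};
\end{tikzpicture}
\caption{The base, with its two stops and two Reeb chords. The fibres over the left and right edges are identified by $\phi$.}\label{fig:base}
\end{figure}

\subsection{The action of $\phi$.}\label{ss:action}
Write $\cC=\cF(X)$. For $q\in\{0,\frac12,c\}$ the strip $M_{[q-\eps,q+\eps]}$ is the product $X\times T^*[q-\eps,q+\eps]$. The cotangent fibre $T_q^*$ generates the category of the second factor and has endomorphisms $\mathbb{C}$. By Theorem \ref{thm:GPS}(ii), the functor
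\[
\iota_q\coloneqq-\boxtimes T^*_q\colon\cC\longrightarrow\cF\big(M_{[q-\eps,q+\eps]}\big)
\]
is an equivalence. We also write $\iota_q$ for its composite with the inclusion into any larger subsector of $M$.

Consider the two inclusions
\begin{equation}\label{eq:collars}
M_{[c-\eps,c+\eps]}\subset M_{[c-\eps,1+\eps]},\qquad M_{[\frac12-\eps,c+\eps]}\subset M^1 .
\end{equation}
After deforming $\rho$ to zero, each of them only lengthens a strip that contains no stop. So both induce equivalences, by Theorem \ref{thm:GPS}(i).

The sector $M_{[c-\eps,1+\eps]}$ contains the strip around $q=0$, by the gluing map, which carries $K\times T_0^*$ to $\phi(K)\times T_1^*$ for a Lagrangian $K\subset X$. The autoequivalence $\phi_*$ induced by $\phi$ is characterised by
\begin{equation}\label{eq:mon}
\iota_0\simeq\iota_c\circ\phi_*\colon\ \cC\longrightarrow\cF\big(M_{[c-\eps,1+\eps]}\big).
\end{equation}

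\begin{rmk}
If $\phi$ is strict and the path $\lambda_s$ is constant, then \eqref{eq:mon} is an instance of the naturality in Theorem \ref{thm:GPS}(ii). For general $\phi$ the map $\phi\times\mathrm{id}$ is not cylindrical, and \eqref{eq:mon} is the definition of the action given by Lazarev--Sylvan--Tanaka \cite[\S\S1.1--1.2]{LST}, which we adopt. If $\phi_*$ is instead defined by transporting Floer data, then \eqref{eq:mon} is the $\phi$-equivariance of the K\"unneth functor. We do not reprove that compatibility. It is equally an input to \cite[\S2]{LR26}, where the deck transformation is identified with the tensor product of the shift and $\phi_*$.
\end{rmk}

\subsection{The two halves.}
We first compute the contribution of one disc.

\begin{lmm}\label{lmm:disc}
Let $(J,r)$ be either $([-\eps,\frac12+\eps],0)$ or $([\frac12-\eps,c+\eps],c)$. Then the pair $(a,b)=(\iota_r,\iota_{1/2})$ extends to a Morita equivalence $T(\Delta)\to\cF(M_J)$.
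\end{lmm}

\begin{proof}
In both cases $M_J=X\times B_J$. The sector $B_J$ is a disc with three stops, namely the two ends of $J$ and one stop of $B$. The disjoint arcs $\alpha=T^*_r$ and $\beta=T^*_{1/2}$ are the linking discs of the first two.

The Reeb flow increases $q$ along $p=+\infty$ and decreases $q$ along $p=-\infty$. The third stop blocks the flow from $\alpha$ to $\beta$, so the only chord with ends on $\alpha\cup\beta$ runs from $\beta$ to $\alpha$; see Figure \ref{fig:base}. It projects to a straight segment and has degree zero. Its cone is the third linking disc, so $\alpha$ and $\beta$ generate \cite[Proposition 1.12 and Theorem 1.13]{GPS24}.

Passing to opposite categories, $\cF(B_J)$ is Morita equivalent to the path category of the quiver $\alpha\to\beta$. The tensor product of $\cC$ with this path category is $T(\Delta)$. Theorem \ref{thm:GPS}(ii) now gives the Morita equivalence, and its naturality identifies $-\boxtimes\alpha$ with $\iota_r$ and $-\boxtimes\beta$ with $\iota_{1/2}$.
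\end{proof}

\begin{proof}[Proof of Proposition \ref{prp:A}]
Near the frontiers of $M^0$ and $M^1$, the sector $M$ is a product $X\times T^*I$. The frontiers cut $M$ into pieces $M_J$, which deform to products of Weinstein sectors. So Theorem \ref{thm:GPS}(iii) applies. The overlap $M^0\cap M^1$ is the disjoint union of the strips around $q=0$ and $q=\frac12$. Hence $\cF(M)$ is the homotopy pushout of
\begin{equation}\label{eq:span}
\cF(M^0)\xleftarrow{\ (\iota_0,\iota_{1/2})\ }\cC\sqcup\cC\xrightarrow{\ (\iota_0,\iota_{1/2})\ }\cF(M^1).
\end{equation}

By Lemma \ref{lmm:disc}, the left arrow is equivalent to $\cC\sqcup\cC\to T(\Delta)$. For the right arrow, consider the composite
\[
T(\Delta_{\phi_*})\longrightarrow T(\Delta)\longrightarrow\cF\big(M_{[\frac12-\eps,c+\eps]}\big)\longrightarrow\cF(M^1).
\]
The first functor sends $x_a$ to $(\phi_*x)_a$ and $y_b$ to $y_b$, and is a quasi-equivalence because $\phi_*$ is. The second comes from Lemma \ref{lmm:disc} and the third from \eqref{eq:collars}. So the composite is a Morita equivalence. Its restriction to $\cC\sqcup\cC$ is $(\iota_c\phi_*,\iota_{1/2})$, which is isomorphic to $(\iota_0,\iota_{1/2})$ by \eqref{eq:mon}.

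Thus \eqref{eq:span} is equivalent to $T(\Delta)\leftarrow\cC\sqcup\cC\to T(\Delta_{\phi_*})$. By Lemma \ref{lmm:add}, its homotopy pushout is $T(\Delta\oplus\Delta_{\phi_*})=\cK(\cC,\phi_*)$.
\end{proof}

\section{Sheaves on Projective Line Bundles}\label{sec:B}

Proposition \ref{prp:B} is a restatement of Orlov's decomposition \cite{Orl92}. We include the argument, which identifies the bimodule and does not use smoothness. All functors in this section are derived and taken at the dg level.

Let $\pi\colon P=P(Y,\xi)\to Y$ be the projection, with $\cO(1)$ normalised so that
\begin{equation}\label{eq:push}
\pi_*\cO(-1)=0,\qquad\pi_*\cO=\cO_Y,\qquad\pi_*\cO(1)=\cO_Y\oplus L .
\end{equation}
The two summands of $\pi_*\cO(1)$ give the homogeneous coordinates $x_0\colon\cO(-1)\to\cO$ and $x_1\colon\cO(-1)\to\pi^*L^{-1}$.

\begin{proof}[Proof of Proposition \ref{prp:B}]
Put $aF=\pi^*F\otimes\cO(-1)$ and $bF=\pi^*F$. The coordinates give natural transformations $x_0\colon aF\to bF$ and $x_1\colon aF\to b(F\otimes L^{-1})$, and hence a map of bimodules
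\begin{align*}
\eta\colon\hom(F,G)\oplus\hom(F\otimes L^{-1},G)&\longrightarrow\hom(aF,bG),\\
(f,g)&\longmapsto b(f)\,x_0+b(g)\,x_1 .
\end{align*}
By \eqref{eq:univ}, the triple $(a,b,\eta)$ defines the required functor.

Adjunction and the projection formula give
\[
\hom\big(\pi^*F\otimes\cO(i),\ \pi^*G\otimes\cO(j)\big)\simeq\hom\big(F,\ G\otimes\pi_*\cO(j-i)\big).
\]
So \eqref{eq:push} shows that $\hom(bF,aG)$ is acyclic, that $a$ and $b$ are cohomologically fully faithful, and that $\eta$ is a quasi-isomorphism. Our functor is therefore cohomologically fully faithful.

It remains to prove generation. Let $Q$ be the kernel of $\pi^*(\cO_Y\oplus L)\to\cO(1)$, a line bundle, and let $p_1,p_2$ be the projections of $P\times_YP$. The natural map $p_2^*Q\to p_1^*\cO(1)$ is locally $x_0y_1-x_1y_0$, so it cuts out the diagonal. This gives an exact sequence
\[
0\longrightarrow p_1^*\cO(-1)\otimes p_2^*Q\longrightarrow\cO\longrightarrow\cO_{\mathrm{diag}}\longrightarrow0 .
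\]
For $E\in\Coh(P)_{dg}$, tensor with $p_2^*E$ and push forward by $p_1$. Flat base change gives an exact triangle
\[
a\big(\pi_*(E\otimes Q)\big)\longrightarrow b(\pi_*E)\longrightarrow E .
\]
Since $\pi$ is proper, both direct images lie in $\Coh(Y)_{dg}$. Hence the images of $a$ and $b$ generate.
\end{proof}

\begin{rmk}
The two proofs describe the functor of Theorem \ref{thm:main} explicitly. It sends $\pi^*F\otimes\cO(-1)$ to $\iota_0\Theta F$ and $\pi^*F$ to $\iota_{1/2}\Theta F$, and it sends the coordinates $x_0,x_1$ to the two chords in Figure \ref{fig:base}.
\end{rmk}

\end{document}
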